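\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kp}{\mathsf{k}}
\newcommand{\dl}{\mathsf{d}}
\newcommand{\is}{\mathsf{i}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Live}{\mathrm{Live}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\statement}{\noindent\textbf{Statement.} }

\title{Streaming Bounded Repair for Regular Tree Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree language $R$ is streaming bounded repairable into a tree language $T$ if a processor that reads a document of $R$ once, from left to right, can turn it into a document of $T$ with a number of node insertions and deletions that does not depend on the document.
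Bourhis, Puppis, and Riveros showed that this property is decidable for deterministic top-down tree automata, which cover the common XML schema languages but only a part of the regular tree languages.
We prove that it is decidable for all regular languages of unranked trees.
The obstacle is that inserted and deleted nodes need not be nested in one another, so that repairing is a game on two stacks.
We show that a repairer never has to delete a long path of nested nodes, because it can instead pretend to have read a part of that path twice.
One stack can then be moved into the finite control.
The resulting algorithm runs in triply exponential time on deterministic visibly pushdown automata and constructs a pushdown transducer that performs the repair.
The least achievable number of edits is computable as well.
The freedom to insert nodes is essential: if only nodes with one designated label may be inserted, the problem is undecidable.
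\end{abstract}

\section{Introduction}

Tree automata are the standard formalism for describing the admissible shapes of hierarchical data.
When a document is transmitted as a sequence of opening and closing tags, a visibly pushdown automaton can check it against a regular tree language in a single pass~\cite{AM09}.
Often, however, rejecting an invalid document is not enough.
Data that conform to one schema may have to be delivered to a consumer that expects another, and one would like to adapt them on the way while changing as little as possible.

The \emph{bounded repair problem} formalizes this task.
Given a restriction language $R$ and a target language $T$, it asks for a number $N$ such that every document of $R$ can be turned into a document of $T$ by at most $N$ edits.
For $N=0$, this is language inclusion.
In the \emph{streaming} version of the problem, each edit must be chosen without knowledge of the part of the document that has not yet arrived.
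Both versions are decidable for regular word languages~\cite{BPR13}, and the non-streaming version is decidable for regular tree languages~\cite{BPRS16}.
For the streaming version on trees, Bourhis, Puppis, and Riveros~\cite{BPR15} gave a decision procedure for languages of deterministic top-down automata.
Such automata capture DTDs and the structural part of XML Schema, but they cannot express even that some node of a tree carries a given label.
To the best of our knowledge, the problem for arbitrary regular tree languages has remained open.

The general case is not a routine application of pushdown games.
A repairer may insert a node that begins inside a deleted node and ends outside of it.
The stack of the automaton for $R$ and the stack of the automaton for $T$ therefore move independently at the edited nodes.
For a fixed budget $N$ this does no harm, since only $N$ stack symbols are affected.
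But the problem asks whether \emph{some} budget suffices, and so we face a boundedness question about a game with two stacks.
Moreover, without top-down determinism, the constraints that $R$ imposes on the rest of the document are not settled when a node is opened, since they also depend on the subtree that is still to come.

In this paper, we show that streaming bounded repair is decidable for all regular tree languages.
The main step is a normal form.
We classify the stack contents of the automaton for $R$ by a congruence of finite index, which records the ways in which they can be popped.
A long stack contains a segment that this congruence cannot tell from its own square.
After deleting the nodes of such a segment, a repairer can imagine that the segment arrives a second time, and can insert whatever it would have written in response.
We prove that this fiction can be sustained against every continuation of the real document.
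Consequently, a repairer that is economical with deletions never deletes the first node of a repetition, and the paths of nested deleted nodes have a length that is bounded in terms of $R$ alone.
This leaves a game with a single stack, whose boundedness we decide with the help of procedure summaries.

We also show that the second stack is a real threat.
The normal form relies on the ability to insert copies of input nodes.
If this ability is taken away, the two stacks can simulate a two-counter machine, and the problem becomes undecidable.

\paragraph*{Overview.}
Section~2 introduces hedges, edit scripts, and streaming repairers, and rephrases the problem as a game.
Section~3 presents the normal form.
Subsection~3.1 studies stack segments that can be repeated, and Subsection~3.2 uses them to bound the nesting of deletions.
In Section~4, we solve boundedness for games with one stack, derive the decision procedure, and give the undecidability result.
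Section~5 lists open questions.
All proofs are in the appendix.

\paragraph*{Related Work.}
Bounded repair was introduced for word languages by Benedikt, Puppis, and Riveros~\cite{BPR13}, who characterized both versions through the strongly connected components of the two automata.
Their constructions already use the observation that a repairer can move the target automaton to any reachable state by inserting a short word.
Bourhis, Puppis, Riveros, and Staworko~\cite{BPRS16} solved the non-streaming problem for regular tree languages under the usual tree edit operations~\cite{Tai79}.
The work closest to ours is~\cite{BPR15}, which treats the streaming problem for deterministic top-down automata through a game on pushdown systems derived from the two schemas.
We do not use that characterization.
Our algorithm applies to a larger class of languages, at a higher computational cost.

As in that line of work, we do not restrict the memory of a repairer.
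Validating a stream with constant memory is a different problem.
It was introduced in~\cite{SV02} and has recently been shown undecidable~\cite{Bed26}.

The reduction of a pushdown game to a finite game in which one player announces the possible return states is due to Walukiewicz~\cite{Wal01}.
Boundedness questions on trees are studied in the theory of regular cost functions~\cite{CL10}, and pushdown games with boundedness conditions are known to be decidable~\cite{BCKPV14,CF13}.
We claim no novelty for the decidability of the one-stack games of Subsection~4.1.
We include a direct proof in the style of these works because we need a time bound and a pushdown strategy.
Our bound on nested deletions uses Jecker's Ramsey theorem for finite monoids~\cite{Jec21}.

\section{Streaming Repairs}

\subsection{Hedges and Visibly Pushdown Automata}

Let $\Sigma$ be a finite nonempty set of \emph{labels}.
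Each $a\in\Sigma$ gives an \emph{opening tag} $a$ and a \emph{closing tag} $\bar a$.
The \emph{hedges} are the words generated by the grammar $h\to\varepsilon\mid a\,h\,\bar a\,h$, where $a$ ranges over $\Sigma$.
A \emph{node} of a hedge is a pair of matching tags, and a \emph{tree} is a hedge of the form $ah\bar a$.
We work with languages of hedges, of which tree languages are a special case.

\begin{definition}[automaton]
A \emph{deterministic visibly pushdown automaton}, or \emph{automaton} for short, is a tuple $\A=(Q,\iota,F,\delta)$ with a finite set $Q$ of states, an initial state $\iota$, and a set $F$ of accepting states.
Its \emph{frames} are the elements of $\Gamma=Q\times\Sigma$, and $\delta$ is a total function from $(Q\times\Sigma)\cup(Q\times\Gamma)$ to $Q$.
A \emph{configuration} is a pair $(p,\sigma)\in Q\times\Gamma^*$, where the top of the stack $\sigma$ is on the right.
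The automaton reads tags by the rules
\[
(p,\sigma)\xrightarrow{\;a\;}\big(\delta(p,a),\,\sigma\,(p,a)\big)
\qquad\text{and}\qquad
\big(p,\sigma\,(q,a)\big)\xrightarrow{\;\bar a\;}\big(\delta(p,(q,a)),\,\sigma\big).
\]
It accepts the hedges that lead from $(\iota,\varepsilon)$ to $F\times\{\varepsilon\}$.
\end{definition}

The languages of these automata are exactly the regular languages of hedges, and nondeterministic tree automata and nondeterministic visibly pushdown automata can be converted to this form in exponential time~\cite{AM09}.
Reading a hedge leaves the stack unchanged, and its effect on the state does not depend on the stack.
The pairs of states that are connected by some hedge can be computed in polynomial time by saturation.

A configuration is \emph{live} if some word leads from it to $F\times\{\varepsilon\}$.
We write $\Live(\sigma)$ for the set of states $p$ such that $(p,\sigma)$ is live.

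\begin{definition}[closing relation]
For $\sigma\in\Gamma^*$ of length $m$, the \emph{closing relation} $\Cl(\sigma)$ consists of the pairs $(p,p')$ such that some word $h_1\bar a_1\cdots h_m\bar a_m$, with hedges $h_1,\dots,h_m$, leads from $(p,\sigma)$ to $(p',\varepsilon)$.
\end{definition}

Composing relations from left to right, we have $\Cl(\sigma\sigma')=\Cl(\sigma')\,\Cl(\sigma)$.
Hence, having the same closing relation is a congruence of finite index on stacks.
For a frame $\gamma$, the set $\Live(\sigma\gamma)$ is the preimage of $\Live(\sigma)$ under $\Cl(\gamma)$.

\subsection{Edit Scripts and Repairers}

We describe an edit by marking each tag as kept ($\kp$), deleted ($\dl$), or inserted ($\is$).
The \emph{input} of a word of marked tags is obtained by erasing the inserted tags, and its \emph{output} by erasing the deleted tags.

\begin{definition}[edit script]
An \emph{edit script} is a word of marked tags whose input and output are hedges and such that, in each of the two, matching tags carry the same mark.
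Its \emph{cost} is the number of deleted nodes plus the number of inserted nodes.
\end{definition}

Thus, the children of a deleted node take its place, and an inserted node adopts a sequence of consecutive siblings.
We treat a relabeling as a deletion together with an insertion.
This changes costs by a factor of at most two and has no effect on boundedness.

\begin{example}\label{ex:cross}
The script
\[
a^\dl\; b^\kp\,\bar b^\kp\; f^\is\; c^\kp\,\bar c^\kp\; \bar a^\dl\; e^\kp\,\bar e^\kp\; \bar f^\is
\]
has input $a\,b\bar b\,c\bar c\,\bar a\,e\bar e$, output $b\bar b\,f\,c\bar c\,e\bar e\,\bar f$, and cost two.
The inserted node $f$ is opened inside the deleted node $a$ and closed outside of it, so the script itself is not well nested.
\end{example}

\begin{definition}[streaming repairer]
Let $R$ and $T$ be languages of hedges.
A \emph{streaming repairer} from $R$ to $T$ reads a hedge of $R$ tag by tag, followed by an end marker $\$$.
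It answers each tag $t$ with a finite word of inserted tags followed by $t^\kp$ or $t^\dl$, and it answers $\$$ with a finite word of inserted tags.
Each answer depends only on what has been read so far.
For every hedge of $R$, the concatenation of the answers must be an edit script whose output is in $T$.
The \emph{cost} of the repairer is the supremum of the costs of these scripts.
\end{definition}

The \emph{streaming bounded repair problem} asks, given automata for $R$ and $T$, whether there is a streaming repairer of finite cost from $R$ to $T$.

\begin{example}[after~\cite{BPR13}]
Write $\mathbf a$, $\mathbf b$, $\mathbf c$ for the leaves $a\bar a$, $b\bar b$, $c\bar c$.
Let $R=\mathbf c^*(\mathbf a^+\cup\mathbf b^+)$ and $T=\mathbf a\mathbf c^*\mathbf a^+\cup\mathbf b\mathbf c^*\mathbf b^+$.
Every hedge of $R$ is one insertion away from $T$.
However, a streaming repairer of finite cost must eventually keep some $\mathbf c$, and by then it has chosen the first leaf of the output.
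If arbitrarily many leaves of the other kind follow, it must delete them all.
Hence, no such repairer exists.
\end{example}

\subsection{The Repair Game}

From now on, we fix automata $\A_R$ and $\A_T$ for $R$ and $T$, which we call the \emph{source} and the \emph{target}.
We let $n$ be the number of states of $\A_R$.
We also fix a number $\ell$ such that, in both automata, any two states that are connected by a hedge are connected by a hedge of length at most $\ell$.

A \emph{position} consists of a configuration of $\A_R$ whose frames are marked $\kp$ or $\dl$, and a configuration of $\A_T$ whose frames are marked $\kp$ or $\is$, such that the kept frames of the two stacks spell the same sequence of labels.
The $j$-th kept frames of the two stacks are called \emph{partners}.
The initial position $c_0$ consists of the two initial configurations.
Marked tags act on positions, and we also call them \emph{actions}.
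A kept tag is read by both automata, a deleted tag by $\A_R$ only, and an inserted tag by $\A_T$ only.
An opening tag passes its mark on to the frames it pushes.
A closing tag is \emph{legal} only if the frames it pops have its label and its mark.

\begin{definition}[repair game]
In each round of the \emph{repair game}, Adversary makes an admissible move.
A tag is \emph{admissible} if reading it takes $\A_R$ to a live configuration, and $\$$ is admissible if $\A_R$ is in an accepting state with an empty stack.
Repairer answers a tag $t$ with a finite legal sequence of actions, consisting of inserted tags followed by $t^\kp$ or $t^\dl$.
Repairer answers $\$$ with a finite legal sequence of inserted tags that takes $\A_T$ to an accepting state with an empty stack, and this ends the play.
A \emph{strategy} from a position provides such answers to all admissible sequences of moves.
\end{definition}

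The \emph{weight} of a sequence of actions is the number of its actions that are not marked $\kp$.
A \emph{deletion} is an opening tag marked $\dl$.
We write $W(N,D)$ for the set of positions from which some strategy guarantees, in every play, weight at most $N$ and at most $D$ deletions.
A strategy is \emph{bounded} if the weights of its plays have a common finite bound.

\begin{proposition}\label{prop:game}
The streaming repairers from $R$ to $T$ of cost at most $N$ are exactly the strategies from $c_0$ all of whose plays have weight at most $2N$.
\end{proposition}

\section{A Bound on Nested Deletions}

The two stacks of a position agree on their kept frames.
Between two consecutive kept frames, the source stack holds a word of deleted frames and the target stack holds a word of inserted frames.
Example~\ref{ex:cross} shows that these two words are pushed and popped independently.
In this section, we bound the length of the former.

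\begin{definition}[shallow strategy]
A strategy is \emph{$K$-shallow} if, in every position that it reaches, the source stack has at most $K$ consecutive frames marked $\dl$.
\end{definition}

Throughout the section, we let
\[
r=\big(n\,2^{4n^2}\big)^{(n^2+n+2)/2}
\qquad\text{and}\qquad
K=n\,|\Sigma|\,r .
\]
Note that $K$ depends neither on the target nor on any budget.
Subsections~3.1 and~3.2 provide the ingredients of the following normal form.

\begin{theorem}\label{thm:shallow}
If there is a bounded strategy from $c_0$, then there is one that is bounded and $K$-shallow.
\end{theorem}

\subsection{Iterable Stack Segments}

In this subsection, all frames and configurations are those of $\A_R$, and marks are ignored.

\begin{definition}[iterable segment]
A word of frames $\sigma$ is \emph{iterable} if it has a factorization $\sigma=\sigma_1\cdots\sigma_n$ into $n$ nonempty blocks that all have the same closing relation $e$, and $ee=e$.
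\end{definition}

We find iterable segments with the help of the following result.

\begin{theorem}[from~{\cite[Theorems~1 and~2]{Jec21}}]\label{thm:jecker}
For all $k\geq1$, every sequence of $(k\,2^{4n^2})^{(n^2+n+2)/2}$ binary relations on a set of size $n$ contains $k$ consecutive nonempty factors whose products are all equal to the same idempotent relation.
\end{theorem}

\begin{lemma}\label{lem:ramsey}
Every word of $K+1$ frames has a factor $\sigma\gamma$ such that $\sigma$ is iterable and $\gamma$ is the first frame of $\sigma$.
\end{lemma}

Let $\sigma=\sigma_1\cdots\sigma_n$ be iterable with relation $e$, and consider a run that starts in a configuration $(p,\rho\sigma)$.
For $0\leq j\leq n$, the \emph{$j$-th checkpoint} of the run is its first configuration with the stack $\rho\sigma_1\cdots\sigma_j$, if there is one.
Checkpoints are thus visited in decreasing order of $j$, and the $n$-th one is the start of the run.
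A checkpoint with state $s$ is \emph{looping} if $(s,s)\in e$.

The next lemma says that a run that pops one copy of $\sigma$ can be turned into a run that pops two.
It is important that a suitable place for the extra input, namely the first looping checkpoint, can be recognized without looking ahead.

\begin{lemma}\label{lem:checkpoint}
Let $\sigma=\sigma_1\cdots\sigma_n$ be iterable with relation $e$, and let $(p,\rho\sigma)$ be a configuration.
\begin{enumerate}
\item Every run from $(p,\rho\sigma)$ that reaches the stack $\rho$ visits a looping checkpoint with $j\geq1$.
\item If $(s,s)\in e$ and $0\leq j\leq n$, then some word of length at most $|\sigma|(\ell+1)$ leads from $(s,\rho\sigma\sigma_1\cdots\sigma_j)$ to $(s,\rho\sigma_1\cdots\sigma_j)$ without popping any frame of the latter stack.
\item Suppose that a word $x$ leads from $(p,\rho\sigma)$ to a live configuration and visits no looping checkpoint before its last configuration. Then $x$ also leads from $(p,\rho\sigma\sigma)$ to a live configuration.
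\end{enumerate}
\end{lemma}

\subsection{From Iterable Segments to Shallow Strategies}

Suppose that the source stack ends with an iterable segment $\sigma$ whose frames were all deleted, and that an input $u$ would push $\sigma$ once more and restore the current state.
Repairer can then imagine that $u$ has arrived, and insert the output that would have been produced.
The real frames of $\sigma$ have no partners on the target stack.
They are therefore free to stand for the upper copy of $\sigma$ until the first looping checkpoint, and for the lower copy afterwards.
At the checkpoint, Repairer imagines an input that pops the surplus frames.
The whole maneuver costs insertions, but no deletions.
To quantify the insertions, let
\[
\beta(m)=(m+4K+1)(\ell+1).
\]

\begin{lemma}\label{lem:double}
Let $c$ be a position with source state $p$ whose source stack ends with an iterable segment $\sigma$, where $|\sigma|\leq K$ and all frames of $\sigma$ are marked $\dl$.
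Let $u$ be a word that leads $\A_R$ from $(p,\varepsilon)$ to $(p,\sigma)$.
Suppose that a legal sequence of actions with input $u$ and weight at most $m$ leads from $c$ to a position $c'\in W(N,D)$.
Then $c\in W(N+\beta(m),D)$.
\end{lemma}

The bound does not depend on the length of $u$, and deletions made while answering $u$ do not count towards $D$.
So, if a strategy deletes the first node of $u$, then one deletion can be traded for additional weight.
To prove Theorem~\ref{thm:shallow}, we make this trade whenever it is possible.
It can be made only a bounded number of times in a play, and once it is impossible, Lemma~\ref{lem:ramsey} rules out long sequences of deleted frames.

\section{Deciding Streaming Bounded Repair}

For a shallow strategy, the deleted frames between two kept frames fit into a finite memory, and only the target stack remains.
We first solve boundedness for games with one stack, then apply the solution to the repair game, and finally show that the result fails when insertions are restricted.

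\subsection{Recursive Cost Games}

\begin{definition}[recursive cost game]
A \emph{recursive cost game} $\G$ has a finite set $S$ of vertices, one of which is initial.
Each vertex is of one of the following kinds:
\begin{itemize}
\item a \emph{choice vertex}, owned by one of the players, with a set of successors that is nonempty if the owner is Repairer;
\item a \emph{pay vertex}, with a single successor;
\item an \emph{exit vertex}, where $X$ denotes the set of all exit vertices;
\item a \emph{call vertex} $s$, with an entry $\en(s)\in S$ and a return map $\ret_s\colon X\to S$.
\end{itemize}
A configuration $(s,\kappa)$ consists of a vertex and a word of call vertices, which is initially empty.
Moves from choice and pay vertices leave $\kappa$ unchanged.
If $s$ is a call vertex, then $(s,\kappa)$ moves to $(\en(s),\kappa s)$, and $(x,\kappa s)$ moves to $(\ret_s(x),\kappa)$ for all $x\in X$.
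A play ends when no move is possible, and its \emph{cost} is the number of its moves from pay vertices.
The game is \emph{bounded} if, for some $N$, Repairer has a strategy under which every play has cost at most $N$.
\end{definition}

A \emph{segment} from $(s,\kappa)$ is a finite sequence of moves that pops no symbol of $\kappa$.
Every segment has the \emph{outcome} $\star$, and a segment that ends in $(x,\kappa)$ with $x\in X$ also has the outcome $x$.
A \emph{claim} is a function $A\colon X\cup\{\star\}\to\{-\infty,0,1\}$ with $A(\star)\geq0$.
Intuitively, $A(o)=-\infty$ promises that no segment has outcome $o$, and $A(o)=0$ promises that such segments cost nothing.
We compare claims pointwise and write $a\oplus b=\min(1,a+b)$.

\begin{definition}[summary game]
The positions of the \emph{summary game} $\F$ are the pairs $(s,A)$ of a vertex and a claim.
It starts at the initial vertex, with a claim chosen by Repairer.
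From $(s,A)$, it proceeds as follows.
\begin{itemize}
\item At a choice vertex, the owner picks a successor $s'$, then Repairer picks a claim $A'\leq A$, and the play moves to $(s',A')$.
\item At a pay vertex with successor $s'$, Repairer picks a claim $A'$ with $1\oplus A'\leq A$, and the play moves to $(s',A')$.
\item At an exit vertex, the play ends, and Repairer wins iff $A(s)\geq0$.
\item At a call vertex, Repairer picks a claim $B$ with $B(\star)\leq A(\star)$, and for each $y\in X$ with $B(y)\geq0$ a claim $C_y$ with $B(y)\oplus C_y\leq A$.
Adversary then either \emph{enters} the call, moving to $(\en(s),B)$, or \emph{skips} it through some such $y$, moving to $(\ret_s(y),C_y)$.
\end{itemize}
A player who cannot make a required choice loses.

A \emph{thread} of a play assigns to each position $(s,A)$ an outcome $o$ with $A(o)\geq0$, and some of its steps are \emph{ticks}.
At choice and pay vertices the outcome stays the same, and the step is a tick iff the vertex is a pay vertex.
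When a call is skipped through $y$, the outcome stays the same, and the step is a tick iff $B(y)=1$.
When a call is entered, the outcome $o$ may change to any $y\in X$ with $B(y)\geq 0$ and $C_y(o)\geq0$, and this step is a tick iff $C_y(o)=1$.
In addition, $\star$ may remain $\star$ without a tick.
Repairer wins an infinite play iff no thread that starts with $\star$ has infinitely many ticks.
\end{definition}

A tick records a cost that is incurred in the part of the computation that the play of $\F$ leaves aside.
A thread follows one way in which the pending calls may return.
Threads are not chosen during the play, so Repairer's decisions cannot depend on them.

\begin{lemma}\label{lem:summary}
If $\G$ is bounded, then Repairer wins $\F$.
Conversely, if Repairer has a winning strategy in $\F$ under which all threads that start with $\star$ have at most $t$ ticks, then Repairer can keep the cost in $\G$ below $2^t$.
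\end{lemma}

\begin{theorem}\label{thm:recursive}
Boundedness of a recursive cost game with vertex set $S$ is decidable in time $2^{O(|S|^3)}$.
If the game is bounded, then one can construct a deterministic pushdown machine that implements a strategy of bounded cost.
\end{theorem}

\subsection{From the Repair Game to a Recursive Cost Game}

We represent each frame of the target stack by a call, and keep the following information in the vertices.

\begin{definition}[view]
Consider a position with source stack $\rho\gamma\eta$, where $\gamma$ is the topmost kept frame and $\eta$ consists of deleted frames.
If there is no kept frame, we let $\rho$ and $\gamma$ be empty.
The \emph{view} of the position consists of the states of the two automata, the set $\Live(\rho)$, the frame $\gamma$, the word $\eta$, and the topmost frame of the target stack with its mark, if there is one.
\end{definition}

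If $|\eta|$ is bounded, there are finitely many views, and they evolve according to a stack discipline.

\begin{lemma}\label{lem:encode}
Given $\A_R$, $\A_T$, and a number $L$, one can construct a recursive cost game that is bounded iff there is a bounded $L$-shallow strategy from $c_0$.
The size of the game and the time for constructing it are polynomial in $2^n\,(n|\Sigma|+1)^{L+1}$ and the size of $\A_T$.
\end{lemma}

Our algorithm constructs this game for $L=K$ and solves it with Theorem~\ref{thm:recursive}.
By Theorem~\ref{thm:shallow}, the restriction to shallow strategies loses nothing.

\begin{theorem}\label{thm:main}
The streaming bounded repair problem is decidable for all regular languages of hedges and trees.
It can be solved in triply exponential time for deterministic visibly pushdown automata, and in exponential time if the source automaton is fixed.
If a streaming repairer of finite cost exists, then one can construct a deterministic pushdown transducer that implements such a repairer.
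\end{theorem}

For nondeterministic automata, determinization adds one exponential.
We can also determine how many edits are needed.

\begin{corollary}\label{cor:optimal}
The least cost of a streaming repairer between two given regular languages, which is a natural number or infinite, is computable.
\end{corollary}

\subsection{Undecidability under Restricted Insertions}

In Lemma~\ref{lem:double}, the nodes of the imagined input that would have been kept are inserted instead.
It is natural to forbid this for some labels, for example for those that carry data which a repairer must not invent.
The normal form then has no counterpart, and the two stacks can act as two counters.

\begin{theorem}\label{thm:undecidable}
Given regular tree languages $R$ and $T$ and a label $c$, it is undecidable whether there is a streaming repairer of finite cost from $R$ to $T$ that inserts only nodes labeled $c$.
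\end{theorem}

In the reduction, one counter is the nesting depth of deleted nodes and the other is the nesting depth of inserted nodes.
Each step of the counter machine is announced by a long sequence of leaves, which the repairer can neither remove completely nor forge.

\section{Conclusion}

We showed that streaming bounded repair is decidable for all regular languages of unranked trees, that a pushdown transducer suffices to carry out the repair, and that the optimal cost is computable.
The proof rests on a normal form that limits the nesting of deletions, and thereby turns a game on two stacks into a game on one.
The problem becomes undecidable when insertions are confined to one label.

We do not know whether the triply exponential upper bound is optimal.
Two of the three exponentials come from storing the deleted frames explicitly, and a more economical representation of them would improve the algorithm.
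It would also be interesting to decide whether some bounded lookahead makes a bounded repair possible, and to compute the number of edits per node that a streaming repairer needs when no uniform bound exists.

\newpage
\appendix

\section{Omitted Proofs}

\subsection*{Proposition~\ref{prop:game}}
\statement
The streaming repairers from $R$ to $T$ of cost at most $N$ are exactly the strategies from $c_0$ all of whose plays have weight at most $2N$.

\begin{proof}
The admissible sequences of moves from $c_0$ are the prefixes of the words $w\$$ with $w\in R$.
Along a word of marked tags, the source stack holds the unmatched opening tags of the input, and the target stack holds those of the output.
Hence, the word is an edit script iff it is legal from $c_0$ and empties both stacks.
In that case, its output is in $T$ iff the final state of $\A_T$ is accepting.
Since every finite play can be extended to one that ends with $\$$, repairers and strategies are the same objects.
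The weight of an edit script is twice its cost, and no prefix of the script has a greater weight.
\end{proof}

\subsection*{Lemma~\ref{lem:ramsey}}
\statement
Every word of $K+1$ frames has a factor $\sigma\gamma$ such that $\sigma$ is iterable and $\gamma$ is the first frame of $\sigma$.

\begin{proof}
There are $n|\Sigma|$ frames, so some frame $\gamma$ occurs at least $r+1$ times.
The word thus has a factor $\alpha_1\cdots\alpha_r\gamma$ in which every $\alpha_i$ begins with $\gamma$.
Apply Theorem~\ref{thm:jecker} with $k=n$ to the sequence $\Cl(\alpha_r),\dots,\Cl(\alpha_1)$.
We obtain consecutive blocks $\sigma_1,\dots,\sigma_n$, each a nonempty concatenation of consecutive $\alpha_i$, that have the same idempotent closing relation.
The word $\sigma=\sigma_1\cdots\sigma_n$ begins with $\gamma$ and is followed by $\gamma$.
\end{proof}

\subsection*{Lemma~\ref{lem:checkpoint}}
\statement
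Let $\sigma=\sigma_1\cdots\sigma_n$ be iterable with relation $e$, and let $(p,\rho\sigma)$ be a configuration.
(1)~Every run from $(p,\rho\sigma)$ that reaches the stack $\rho$ visits a looping checkpoint with $j\geq1$.
(2)~If $(s,s)\in e$ and $0\leq j\leq n$, then some word of length at most $|\sigma|(\ell+1)$ leads from $(s,\rho\sigma\sigma_1\cdots\sigma_j)$ to $(s,\rho\sigma_1\cdots\sigma_j)$ without popping any frame of the latter stack.
(3)~If $x$ leads from $(p,\rho\sigma)$ to a live configuration and visits no looping checkpoint before its last configuration, then $x$ also leads from $(p,\rho\sigma\sigma)$ to a live configuration.

\begin{proof}
(1) Let $p_j$ be the state at the $j$-th checkpoint.
Between checkpoints $j$ and $j-1$, the run reads $|\sigma_j|$ hedges, each followed by a closing tag that pops a frame of $\sigma_j$.
Thus $(p_j,p_{j-1})\in e$.
Among the $n+1$ states $p_n,\dots,p_0$ two are equal, say $p_j=p_i$ with $j>i$.
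Then $(p_j,p_j)\in e^{j-i}=e$.

(2) We have $\rho\sigma\sigma_1\cdots\sigma_j=\rho\sigma_1\cdots\sigma_j\,\chi$ for $\chi=\sigma_{j+1}\cdots\sigma_n\sigma_1\cdots\sigma_j$.
The word $\chi$ has length $|\sigma|$, and $\Cl(\chi)=e^n=e$ contains $(s,s)$.
Take a witness for this pair, and replace each of its $|\sigma|$ hedges by one of length at most $\ell$ that connects the same states.

(3) Choose $y$ such that $xy$ leads from $(p,\rho\sigma)$ to acceptance.
By (1), this run has a first looping checkpoint $(s,\rho\sigma_1\cdots\sigma_j)$, and $j\geq1$.
By assumption, it is reached after reading $xy_1$, where $y=y_1y_2$.
Since $xy_1$ pops no frame of $\rho$, it leads from $(p,\rho\sigma\sigma)$ to $(s,\rho\sigma\sigma_1\cdots\sigma_j)$.
With the word $z$ from (2), the word $xy_1zy_2$ leads from $(p,\rho\sigma\sigma)$ to acceptance.
\end{proof}

\subsection*{Lemma~\ref{lem:double}}
\statement
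Let $c$ be a position with source state $p$ whose source stack ends with an iterable segment $\sigma$, where $|\sigma|\leq K$ and all frames of $\sigma$ are marked $\dl$.
Let $u$ lead $\A_R$ from $(p,\varepsilon)$ to $(p,\sigma)$.
If a legal sequence of actions with input $u$ and weight at most $m$ leads from $c$ to $c'\in W(N,D)$, then $c\in W(N+\beta(m),D)$.

\begin{proof}
Let $\rho\sigma$ be the source stack of $c$, and let $\pi$ be the given sequence of actions.
The source state of $c'$ is $p$, and its source stack consists of $\rho\sigma$ followed by a second copy of $\sigma$, whose frames may carry either mark.
We call the partners of the kept frames of this second copy \emph{ghosts}.
Let $f$ be a strategy that witnesses $c'\in W(N,D)$.
We define a strategy for the \emph{real} play from $c$ by running $f$ in an \emph{imagined} play from $c'$.
Whenever the description below calls for insertions between two rounds, they are performed at the beginning of the answer to the next move.

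\emph{Start.}
As $u$ pops no frame of $\rho\sigma$, the sequence $\pi$ pops no kept frame of the target stack of $c$.
So every unmatched closing tag in the output of $\pi$ is inserted.
Every unmatched opening tag in this output is inserted or pushes a ghost.
The output therefore has the form $h_0t_1h_1\cdots t_kh_k$, with hedges $h_i$, unmatched tags $t_i$, and $k\leq m+K$.
Replace each $h_i$ by a hedge of length at most $\ell$ that connects the same states of $\A_T$.
The resulting word $v$ has length at most $(m+K+1)(\ell+1)$.
Repairer inserts $v$.
This is legal, and it produces the target configuration of $c'$, except that the ghosts are marked $\is$.

\emph{Before the first looping checkpoint.}
Checkpoints refer to the real run of $\A_R$ from $(p,\rho\sigma)$.
We maintain the following invariant.
\begin{itemize}
\item The real and imagined source states are equal.
The real source stack is $\rho\sigma'\nu$ and the imagined one is $\rho\sigma\sigma'\nu$, where $\sigma'$ is a prefix of $\sigma$ and $\nu$ consists of frames pushed after $c$.
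The frames of $\nu$ have the same marks in both plays.
The frames of $\sigma'$ are marked $\dl$ in the real play, and as in the second copy of $\sigma$ in the imagined play.
\item The real and imagined target configurations are equal, except that the remaining ghosts are marked $\is$ in the real play and $\kp$ in the imagined play.
\end{itemize}
Suppose that no looping checkpoint has been reached yet.
By Lemma~\ref{lem:checkpoint}(1), $\sigma'$ is nonempty, so the next move of Adversary is a tag $t$.
By Lemma~\ref{lem:checkpoint}(3), $t$ is admissible in the imagined play as well, and we pass it to $f$.
The insertions in the answer of $f$ are legal in the real play, because a frame marked $\is$ in the imagined play is also marked $\is$ in the real one.
Repairer copies the whole answer, with one exception.
If $t$ pops a frame of $\sigma'$ and the answer ends with $t^\kp$, then this last action pops a ghost, and Repairer replaces it with $t^\is\,t^\dl$.
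In all cases the real answer is legal and the invariant is preserved.

\emph{At the first looping checkpoint.}
Suppose that the real source configuration is the looping checkpoint $(s,\rho\sigma_1\cdots\sigma_j)$.
This may already happen at the start.
The imagined source configuration is $(s,\rho\sigma\sigma_1\cdots\sigma_j)$.
Let $z$ be the word given by Lemma~\ref{lem:checkpoint}(2), so that $|z|\leq K(\ell+1)$.
It takes the imagined source configuration to the real one.
The latter is live if Adversary has any further move, and then all tags of $z$ are admissible in the imagined play.
We pass $z$ to $f$, and Repairer inserts the output of the answers.

This is legal in the real play.
Indeed, $z$ pops no frame of $\rho\sigma_1\cdots\sigma_j$, so each target frame popped by these answers is a ghost, or was pushed by these same answers, or is marked $\is$ in the imagined play.
In each case it is marked $\is$ in the real play.
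After $z$, the second copy of $\sigma$ has been popped entirely, and so have all source frames pushed by $z$.
Thus no ghost remains, and no remaining target frame was pushed by a kept tag of $z$.
The remaining source frames $\sigma_1\cdots\sigma_j$ of the imagined play belong to the first copy of $\sigma$, so they are marked $\dl$, as in the real play.
Hence the real and imagined positions are now equal, including their marks.
From here on, Repairer follows $f$.

\emph{Cost.}
Every real deletion is a deletion of $f$, so there are at most $D$ of them.
The real weight exceeds the imagined weight by at most $|v|$ at the start, by at most $2|\sigma|$ before the checkpoint, and by at most $|z|$ at the checkpoint.
The excess is therefore at most $(m+K+1)(\ell+1)+2K+K(\ell+1)\leq\beta(m)$.
\end{proof}

\subsection*{Theorem~\ref{thm:shallow}}
\statement
If there is a bounded strategy from $c_0$, then there is one that is bounded and $K$-shallow.

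\begin{proof}
Let $N$ be a bound on the weights of the given strategy, so that $c_0\in W(N,N)$.
Define numbers $N_N,N_{N-1},\dots,N_0$ by $N_N=N$ and $N_{D-1}=N_D+\beta(N_D)$, and let $V_D=W(N_D,D)$.

The new strategy stores an index $D$ and a strategy $f$.
Initially, $D=N$ and $f$ is the given strategy.
Before each round, if the current position belongs to $V_{D'}$ for some $D'<D$, then $D$ is replaced with the least such $D'$, and $f$ with a strategy that witnesses this membership.
The move of Adversary is then answered according to $f$.
Each value of the index is in use during at most one interval of the play, so every play has weight at most $N_0+\dots+N_N$.
Moreover, the following holds in each round, where $c$ is the current position and $D$ is the index after the update.
\begin{quote}
$(\ast)$\quad The continuation of $f$ witnesses $c\in W(N_D,D)$, and $c\notin V_{D'}$ for all $D'<D$.
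\end{quote}

Assume towards a contradiction that some play reaches a source stack with $K+1$ consecutive frames marked $\dl$.
By Lemma~\ref{lem:ramsey}, they contain a factor $\sigma\gamma$ where $\sigma$ is iterable and begins with $\gamma=(p,a)$.
Note that $|\sigma|\leq K$.
Consider the round in which the frame $\gamma$ that follows $\sigma$ was pushed, and let $c$, $D$, and $f$ be as in $(\ast)$ for this round.
The source state of $c$ is $p$, and its source stack has the form $\rho\sigma$.
In this round $f$ answers the tag $a$ with a deletion, and in particular $D\geq1$.

Let $u$ be the input from the round in which the first frame of $\sigma$ was pushed, inclusive, to the present round, exclusive.
Since $\sigma$ begins with $(p,a)$, the word $u$ begins with $a$ and leads from $(p,\varepsilon)$ to $(p,\sigma)$.
The configuration $(p,\rho\sigma)$ is live, so $(p,\rho\sigma\sigma)$ is live by Lemma~\ref{lem:checkpoint}(3) with $x=\varepsilon$.
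Thus $u$ is an admissible sequence of moves from $c$.

Let $f$ answer all of $u$ from $c$, and let $c'$ be the resulting position.
These answers have weight at most $N_D$, and they contain a deletion because $u$ begins with $a$.
Hence the continuation of $f$ witnesses $c'\in W(N_D,D-1)$.
Lemma~\ref{lem:double} yields $c\in W(N_D+\beta(N_D),D-1)=V_{D-1}$, which contradicts $(\ast)$.
\end{proof}

\subsection*{Lemma~\ref{lem:summary}}
\statement
If $\G$ is bounded, then Repairer wins $\F$.
Conversely, if Repairer has a winning strategy in $\F$ under which all threads that start with $\star$ have at most $t$ ticks, then Repairer can keep the cost in $\G$ below $2^t$.

\begin{proof}
\emph{From $\G$ to $\F$.}
Let the \emph{value} of a configuration be the least cost that Repairer can guarantee from it, and let $N<\infty$ be the value of the initial configuration.
A finite value does not increase under moves of Adversary, calls, or returns, and it decreases at pay vertices.
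At a choice vertex of Repairer, some successor has no greater value.
Choosing such a successor defines a strategy $f$ that depends only on the current configuration and guarantees cost at most $N$.

For a configuration $c$ that is reachable under $f$, define the claim $A_c$ as follows.
Consider the segments from $c$ that are consistent with $f$ and have outcome $o$.
We let $A_c(o)=-\infty$ if there are none, $A_c(o)=1$ if one of them has positive cost, and $A_c(o)=0$ otherwise.

In $\F$, Repairer maintains such a configuration $c=(s,\kappa)$, and ensures that the position is $(s,A_c)$.
At choice and pay vertices, Repairer follows $f$ and announces the claim of the next configuration.
At a call vertex, Repairer announces $B=A_{(\en(s),\kappa s)}$ and $C_y=A_{(\ret_s(y),\kappa)}$.
Since $f$ depends only on the configuration, segments consistent with $f$ can be concatenated, and this gives all the required inequalities.
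At an exit vertex $x$, we have $A_c(x)=0$.
So Repairer loses no finite play.

Consider a finite prefix of a play, ending with the configuration $c$, and a thread of it that starts with $\star$, ends with $o$, and has $k$ ticks.
We show the following by induction on the length of the prefix.
\begin{quote}
For every segment from $c$ that is consistent with $f$ and has outcome $o$ and cost $m$, some finite play of $\G$ consistent with $f$ has cost at least $k+m$.
\end{quote}
This is clear for the empty prefix.
For the inductive step, we extend the given segment to a segment from the previous configuration that has the previous outcome $o'$ of the thread.
Its cost must be at least $m$, and at least $m+1$ if the last step is a tick.
After a choice or pay vertex, we prepend the move.
After skipping a call through $y$, we prepend the call, a segment of the callee with outcome $y$ and cost at least $B(y)$, and the return.
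After entering a call with a step from $o'$ to $y\in X$, we prepend the call, and we append the return and a segment with outcome $o'$ and cost at least $C_y(o')$.
After entering a call with a step from $\star$ to $\star$, we only prepend the call.
This completes the induction.

As $A_c(o)\geq0$, a segment with outcome $o$ exists, and so $k\leq N$.
Hence no thread that starts with $\star$ has infinitely many ticks, and Repairer wins $\F$.

\emph{From $\F$ to $\G$.}
Let $g$ be the given strategy.
For each finite play $\pi$ of $\F$ that is consistent with $g$ and ends in a position $(s,A)$, we define a strategy $f_\pi$ for the segments that start at the vertex $s$.
At a choice or pay vertex, $f_\pi$ extends $\pi$ by the corresponding move, taking Repairer's decisions from $g$, and continues with the strategy of the extended play.
At a call vertex, let $B$ and $(C_y)$ be the claims chosen by $g$.
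Inside the call, $f_\pi$ uses the strategy of the play that extends $\pi$ by entering.
If the call returns through $y$, it continues with the strategy of the play that extends $\pi$ by skipping through $y$.
This requires $B(y)\geq0$, which follows from (a) below, applied to the shorter segment inside the call.

We show by induction on its length that a segment consistent with $f_\pi$, with outcome $o$ and cost $m$, satisfies the following.
\begin{enumerate}
\item[(a)] $\min(1,m)\leq A(o)$.
\item[(b)] Along some continuation of $\pi$ that is consistent with $g$, there is a thread that starts with $o$ at the end of $\pi$ and has $k$ ticks, where $2^k>m$.
\end{enumerate}
If the segment has no moves, then $m=0$, and either $o=\star$ or $o=s$ is an exit.
In both cases $A(o)\geq0$, in the second because $g$ is winning, and we take $k=0$.

If $s$ is a choice vertex, both assertions follow from the induction hypothesis and $A'\leq A$.
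If $s$ is a pay vertex, then $1\oplus A'\leq A$ gives (a).
For (b), the rest of the segment gives a thread with $k$ ticks and $2^k>m-1$, the first step adds a tick, and $2^{k+1}>m$.

Let $s$ be a call vertex.
If the segment does not return from this call, then $o=\star$.
We apply the induction hypothesis inside the call, and use $B(\star)\leq A(\star)$ and the step from $\star$ to $\star$.
Otherwise, the segment consists of the call, a segment with some outcome $y\in X$ and cost $m_1$, the return, and a segment with outcome $o$ and cost $m_2$.
By induction, $\min(1,m_1)\leq B(y)$ and $\min(1,m_2)\leq C_y(o)$.
So (a) follows from $B(y)\oplus C_y\leq A$.
For (b), enter the call with the step from $o$ to $y$ if $m_1\geq m_2$, and skip it through $y$ otherwise.
The induction hypothesis continues the thread with $k$ ticks, where $2^k>\max(m_1,m_2)$.
If $\min(m_1,m_2)=0$, this suffices.
If not, then $B(y)=C_y(o)=1$, the first step is a tick, and $2^{k+1}>m_1+m_2=m$.

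Finally, let $\pi$ consist of the initial position alone.
Every finite play of $\G$ is a segment with outcome $\star$, so by (b) its cost under $f_\pi$ is less than $2^t$.
\end{proof}

\subsection*{Theorem~\ref{thm:recursive}}
\statement
Boundedness of a recursive cost game with vertex set $S$ is decidable in time $2^{O(|S|^3)}$.
If the game is bounded, then one can construct a deterministic pushdown machine that implements a strategy of bounded cost.

\begin{proof}
Including the intermediate positions at which claims have just been announced, the arena of $\F$ has size $2^{O(|S|^2)}$.
The infinite plays lost by Repairer are recognized by a nondeterministic B\"uchi automaton with $O(|S|)$ states, which reads the moves and guesses a thread.
There is an equivalent deterministic parity automaton with $2^{O(|S|\log|S|)}$ states and $O(|S|)$ priorities~\cite{Pit07}.
Its product with the arena is a parity game of size $2^{O(|S|^2)}$.
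A parity game of size $M$ with $d$ priorities can be solved, and a positional winning strategy computed, in time $M^{O(d)}$~\cite{Zie98}.
So we can decide in time $2^{O(|S|^3)}$ whether Repairer wins $\F$.

If Repairer does not win, then $\G$ is not bounded by Lemma~\ref{lem:summary}.
Otherwise, let $g$ be a positional winning strategy in the product, and let $t$ be the number of pairs of a product position and an outcome.
Suppose that, in a play consistent with $g$, a thread that starts with $\star$ has more than $t$ ticks.
Then two of its ticks start from the same pair.
Repeating the part of the play between them gives a play consistent with $g$ that has a thread with infinitely many ticks, which is impossible.
Hence $\G$ is bounded by Lemma~\ref{lem:summary}.

The strategy $f_\pi$ from the proof of that lemma depends on $\pi$ only through its last product position.
It is therefore implemented by a machine that keeps this position in its finite control, pushes it at a call, and pops it at the matching return.
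\end{proof}

\subsection*{Lemma~\ref{lem:encode}}
\statement
Given $\A_R$, $\A_T$, and a number $L$, one can construct a recursive cost game that is bounded iff there is a bounded $L$-shallow strategy from $c_0$.
The size of the game and the time for constructing it are polynomial in $2^n\,(n|\Sigma|+1)^{L+1}$ and the size of $\A_T$.

\begin{proof}
We forbid deletions in positions with $|\eta|=L$.
The strategies that obey this rule are exactly the $L$-shallow ones, and the number of views that they can reach is within the stated bound.
Views have the following three properties.

First, the view determines the admissible moves and the legal actions.
Indeed, it determines the top frames of both stacks, and $\Live(\rho)$, $\gamma$, and $\eta$ determine the live states for the current source stack and for every source stack that is one tag away.

Second, after an opening tag or a deleted closing tag, the new view is a function of the old view and the action.
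A deleted tag changes only the source state and $\eta$.
An inserted opening tag changes only the target state and the top target frame.
A kept opening tag changes both states and the top target frame, replaces $\Live(\rho)$ with $\Live(\rho\gamma\eta)$, replaces $\gamma$ with the new source frame, and empties $\eta$.

Third, consider a kept or inserted closing tag.
The new view is a function of the current view and the view just before the action that pushed the top target frame.
In both cases, the target state is updated by the transition function, and the top target frame is restored from the earlier view.
An inserted closing tag changes nothing else.
A kept closing tag also pops the partner $\gamma$ of that frame, which exposes the source stack as it was before $\gamma$ was pushed.
So the source state is updated by the transition function, and the other source components are restored from the earlier view.

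The main vertices of the game are the pairs of a view and either a pending move of Adversary or the symbol ``none''.
If no move is pending, Adversary chooses an admissible one.
Otherwise, Repairer chooses one legal action, which is an inserted tag, or the pending tag marked $\kp$ or $\dl$.
In the latter two cases the move ceases to be pending.
If $\$$ is pending and $\A_T$ is in an accepting state with an empty stack, Repairer may also move to a vertex of Adversary without successors.
Repairer always has a choice available, since an opening tag can always be inserted.

Each action is carried out by a constant number of auxiliary vertices.
An action that is not marked $\kp$ passes through one pay vertex.
An action that pushes a target frame passes through a call vertex that records the current view.
An action that pops a target frame passes through an exit vertex that records the current view, the pending move, and the action.
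The return map then computes the next main vertex by the third property, and it takes arbitrary values on combinations that cannot occur.

Plays of this game correspond to plays of the repair game, with cost equal to weight.
The only exception is that Repairer may never finish an answer, but this requires infinitely many insertions and has infinite cost.
Hence the strategies of bounded cost correspond to the bounded $L$-shallow strategies.
\end{proof}

\subsection*{Theorem~\ref{thm:main}}
\statement
The streaming bounded repair problem is decidable for all regular languages of hedges and trees.
It can be solved in triply exponential time for deterministic visibly pushdown automata, and in exponential time if the source automaton is fixed.
If a streaming repairer of finite cost exists, then one can construct a deterministic pushdown transducer that implements such a repairer.

\begin{proof}
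By Proposition~\ref{prop:game} and Theorem~\ref{thm:shallow}, a repairer of finite cost exists iff there is a bounded $K$-shallow strategy from $c_0$.
By Lemma~\ref{lem:encode} with $L=K$ and Theorem~\ref{thm:recursive}, this is decidable.
Since $K=|\Sigma|\,2^{O(n^4)}$, the recursive cost game has doubly exponential size, and it has polynomial size if $\A_R$ is fixed.
Solving it adds one exponential.
The pushdown machine of Theorem~\ref{thm:recursive} becomes a transducer by reading the moves of Adversary from the input and writing the actions of Repairer to the output.
\end{proof}

\subsection*{Corollary~\ref{cor:optimal}}
\statement
The least cost of a streaming repairer between two given regular languages, which is a natural number or infinite, is computable.

\begin{proof}
By Theorem~\ref{thm:main}, we can decide whether the least cost is finite.
If it is, we test $N=0,1,2,\dots$ in turn.
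A repairer of cost at most $N$ is $N$-shallow.
Take the game of Lemma~\ref{lem:encode} for $L=N$, and add to its vertices a counter for the weight, which is passed along through calls and returns.
When the counter would exceed $2N$, the play moves to a pay vertex that is its own successor.
By Proposition~\ref{prop:game}, the modified game is bounded iff there is a repairer of cost at most $N$.
\end{proof}

\subsection*{Theorem~\ref{thm:undecidable}}
\statement
Given regular tree languages $R$ and $T$ and a label $c$, it is undecidable whether there is a streaming repairer of finite cost from $R$ to $T$ that inserts only nodes labeled $c$.

\begin{proof}
We reduce from the halting problem for deterministic two-counter machines that start with both counters at zero~\cite{Min67}.
Let $\Theta$ be the set of transitions of such a machine.
Each transition increments a counter, decrements it, or checks that it is zero.
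By adding a parity bit to the control locations, we may assume that no transition leads from a location to itself.

A \emph{path} is a finite sequence of consecutive transitions from the initial location.
Note that adjacent transitions of a path are different.
A path is \emph{$j$-correct} if counter $j$ never becomes negative along it and is zero at each of its zero checks.
The paths that are both $1$-correct and $2$-correct are the prefixes of the unique run of the machine.

The labels are the elements of $\Theta$ and three further labels $\#$, $g$, and $c$.
For a transition $\theta$, let $x(\theta)$ be $g$ if $\theta$ increments counter~1, $\bar g$ if it decrements counter~1, and $\varepsilon$ otherwise.
Define $y(\theta)$ in the same way with $c$ and counter~2.
The language $R$ consists of the hedges
\[
(\theta_1\bar\theta_1)^{m_1}\,\#\bar\#\;x(\theta_1)\;\cdots\;(\theta_k\bar\theta_k)^{m_k}\,\#\bar\#\;x(\theta_k)\;\bar g^{\,v},
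\]
where $\theta_1\cdots\theta_k$ is a $1$-correct path, $v$ is the final value of counter~1, and all $m_i\geq1$.
The language $T$ is the union of two languages $T_1$ and $T_2$.
The first consists of the hedges
\[
(\theta_1\bar\theta_1)^{m_1}\,y(\theta_1)\;\cdots\;(\theta_k\bar\theta_k)^{m_k}\,y(\theta_k)\;\bar c^{\,v},
\]
where the path is $2$-correct, $v$ is the final value of counter~2, and all $m_i\geq1$.
The second consists of all hedges with a prefix
\[
(\theta_1\bar\theta_1)^{m_1}\,y(\theta_1)\;\cdots\;(\theta_{k-1}\bar\theta_{k-1})^{m_{k-1}}\,y(\theta_{k-1})\;\theta_k,
\]
where all $m_i\geq1$, and $\theta_1\cdots\theta_k$ is a path that is not $2$-correct although $\theta_1\cdots\theta_{k-1}$ is.
A visibly pushdown automaton can keep track of whether some node labeled $g$, or $c$, is open.
So automata for $R$ and $T$ can be constructed.

Suppose that the machine halts after $H$ steps.
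As long as the path read so far is $2$-correct, the repairer keeps the leaves labeled by transitions, deletes the nodes labeled $\#$ or $g$, and inserts $y(\theta_i)$ when it reads the $i$-th tag $\#$.
If a tag $\theta_k$ makes the path not $2$-correct, the repairer keeps all nodes that are opened from then on, including this one.
At the end marker, it closes the inserted nodes that are still open.
The output is in $T_1$ if the whole path is $2$-correct, and in $T_2$ otherwise.
Nodes are deleted or inserted only along a prefix of the path that is correct for both counters, at most two for each step.
Hence the cost is at most $2H$.

Suppose that the machine does not halt, and that some repairer has finite cost $N$.
Consider the hedge of $R$ for the first $N+1$ steps $\theta_1\cdots\theta_{N+1}$ of the run, with all $m_i=N+1$.
The repairer keeps at least one leaf of each block and inserts no node with a label in $\Theta$.
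So the labels from $\Theta$ in the output form a word $\theta_1^{m'_1}\cdots\theta_{N+1}^{m'_{N+1}}$ with all $m'_i\geq1$.
If the output were in $T_2$, then, since adjacent transitions of a path are different, the path in the definition of $T_2$ would be a prefix of $\theta_1\cdots\theta_{N+1}$.
This is impossible because all such prefixes are $2$-correct.
So the output is in $T_1$ and contains no $\#$.
But then $N+1$ nodes were deleted, a contradiction.

To obtain tree languages, put a root with a fresh label above the hedges of $R$ and $T$.
This label cannot be inserted, so every repairer must keep the root of the input as the root of the output, and the argument is unchanged.
\end{proof}

\end{document}
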